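\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FY}{\mathcal{F}^Y_{-\infty,0}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{On the necessity of absolute regularity in filtering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine to what extent the hidden process must be absolutely regular
for nonlinear filters to be uniquely ergodic. A stationary Markov process is
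absolutely regular if and only if the filter for two independent copies of it
is uniquely ergodic for all nondegenerate observations. For one copy the
condition is not necessary: we construct a Feller process that is not
absolutely regular, but whose filter is uniquely ergodic for every observation
model. No other mixing condition can take its place, as the processes for which
the ergodic theorem claimed by H.\ Kunita (1971) is true do not form a Borel set.
\end{abstract}

{\small
\noindent\emph{AMS subject classifications:} 60G35, 60J05, 37A25, 37A50, 03E15.

\noindent\emph{Keywords:} nonlinear filtering, unique ergodicity, absolute
regularity, exchange of intersection and supremum, identifiability.}

\section{Introduction and main results}
\label{sec:intro}

Let $(X_k)_{k\in\mathbb{Z}}$ be a stationary Markov process in a Polish space
$E$, with transition kernel $P$ and marginal law $\mu$. We call such a process
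a \emph{signal}. An \emph{observation kernel} is a transition kernel $\Phi$
from $E$ to a Polish space $F$. The two define a stationary hidden Markov model
$(X_k,Y_k)_{k\in\mathbb{Z}}$ by the following requirements:
\begin{enumerate}
\item The observations $Y_k$ are conditionally independent given the signal.
\item The conditional law of $Y_k$ given the signal is $\Phi(X_k,\,\cdot\,)$.
\end{enumerate}
The \emph{nonlinear filter} $\pi_n=\PP[X_n\in\,\cdot\,|Y_1,\ldots,Y_n]$ is a
Markov process in the space $\mathcal{P}(E)$ of probability measures on $E$.
Its transition kernel always has an invariant measure with barycenter $\mu$,
and we call the filter \emph{uniquely ergodic} if it has only one. This
property can be expressed in terms of the $\sigma$-fields
$\FF^X_{m,n}=\sigma\{X_k:m\le k\le n\}$ and
$\FF^Y_{m,n}=\sigma\{Y_k:m\le k\le n\}$.

\begin{thm}[Kunita \cite{Kun71}; see {\cite[Theorem 1.1]{vH12}}]
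\label{thm:kunita}
The filter is uniquely ergodic if
\begin{equation}
\label{eq:exchg}
 \bigcap_{n\le 0}\big(\FY\vee\FF^X_{-\infty,n}\big)=\FY\qquad\PP\mbox{-a.s.}
\end{equation}
When $\Phi$ has a density with respect to a $\sigma$-finite measure,
(\ref{eq:exchg}) is also necessary.
\end{thm}

A signal is \emph{purely nondeterministic} if $\bigcap_n\FF^X_{-\infty,n}$ is
trivial. Kunita claimed that the filter of such a signal is uniquely ergodic.
His argument exchanges the intersection and the supremum in (\ref{eq:exchg}),
a step that was shown to be unjustified in \cite{BCL04}. The aim of this paper
is to find out for which signals the conclusion is nonetheless true.

\subsection{A positive result and a question}

We write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$ for the total variation distance.

\begin{defn}
The signal is \emph{absolutely regular} if
$\EE\|P^n(X_0,\,\cdot\,)-\mu\|\to0$ as $n\to\infty$. The kernel $\Phi$ is
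\emph{nondegenerate} if $\Phi(x,dy)=g(x,y)\,\varphi(dy)$ for a $\sigma$-finite
measure $\varphi$ and a strictly positive measurable function $g$. The signal
has the \emph{Kunita property} if (\ref{eq:exchg}) holds for every
nondegenerate observation kernel.
\end{defn}

\begin{thm}[van Handel \cite{vH09}]
\label{thm:vh}
Every absolutely regular signal has the Kunita property.
\end{thm}

Taking the observations independent of the signal shows that the Kunita
property implies pure nondeterminism. We therefore have
$$
 \mbox{absolutely regular}\ \Longrightarrow\ \mbox{Kunita property}\
 \Longrightarrow\ \mbox{purely nondeterministic}.
$$
It was conjectured in \cite{vH09} that the second implication is an
equivalence. Van Handel \cite{vH12} disproved this by a counterexample based on
scenery reconstruction, and took it as evidence that absolute regularity is
essential. This leaves open where between the two conditions the Kunita
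property lies. The question matters in infinite dimension, where pure
nondeterminism is common and absolute regularity is rare.

\begin{rem}
Finding conditions on the signal that make the filter stable regardless of the
observations is singled out as a fundamental problem in \cite{vH08}. The
conditions of \cite{AZ97,DG01,CL04} cover degenerate observations as well, but
are stronger than absolute regularity. Tong and van Handel \cite{TvH14} treat
many signals that are not absolutely regular, at the price of requiring the
observations to be suitably local or continuous. Rebeschini and van Handel
\cite{RvH15} give counterexamples with degenerate, infinite dimensional
observations. We are not aware of an earlier necessary condition beyond pure
nondeterminism, or of a signal that was known to have the Kunita property
without being absolutely regular.
\end{rem}

\subsection{A simple example}
\label{sec:simple}

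The following noiseless model shows the mechanism behind our results. Let
$X_n=(X_n^k)_{k\ge1}$ be a sequence of independent fair signs, the $k$th of
which flips with probability $2^{-k}$ in each time step, and let
$Y_n=(X_n^kX_n^{k+1})_{k\ge1}$. Then:
\begin{itemize}
\item For any $n\le0$, we have $X_0^k=X_n^k$ for all large $k$ a.s. As
$X_0^1=X_0^kY_0^1\cdots Y_0^{k-1}$, the sign $X_0^1$ can be recovered from
$X_n$ and $Y_0$.
\item Replacing $X$ by $-X$ changes neither the law of the signal nor the
observations. Thus $X_0^1$ is independent of the observations.
\end{itemize}
Hence (\ref{eq:exchg}) fails. The first point rests on \emph{memory} and the
second on \emph{symmetry}. We will see that every signal that is not absolutely
regular has enough memory, even in the presence of noise. A second copy of the
signal always supplies a symmetry, while a single copy may not have one.

\subsection{Main results}

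From now on, $(\gamma_k)_{k\in\mathbb{Z}}$ are i.i.d.\ standard Gaussian
variables independent of the signal. Our first result is a converse to Theorem
\ref{thm:vh}. It concerns two independent targets seen through one additive
scalar sensor.

\begin{thm}
\label{thm:two}
Let $X$ be a signal and $X'$ an independent copy of it. The following are
equivalent.
\begin{enumerate}
\item $X$ is absolutely regular.
\item The signal $(X,X')$ has the Kunita property.
\item For every measurable $h:E\to\mathbb{R}$, the filter for $(X,X')$ given
the observations
$$
 Y_n=h(X_n)+h(X_n')+\gamma_n
$$
is uniquely ergodic.
\end{enumerate}
If the support of $\mu$ is not compact, it suffices to consider continuous $h$
in condition 3.
\end{thm}

Thus each signal that is not absolutely regular, for example each stochastic
partial differential equation whose stationary solution mixes but not in total
variation, gives rise to a filter that is not uniquely ergodic.

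\begin{cor}
\label{cor:prod}
The absolutely regular signals form the largest class of signals with the
Kunita property that is closed under independent products. A system of
infinitely many independent copies of a signal $X$ has the Kunita property if
and only if $X_0$ and $X_n$ are independent for some $n$.
\end{cor}

One might now expect that the second copy is only a convenience. Our second
result shows that it is not. A \emph{clique} of a graph is a set of pairwise
adjacent vertices. Graphs on $\mathbb{N}=\{1,2,\ldots\}$ carry the product
topology, and laws of processes the weak topology.

\begin{thm}
\label{thm:graph}
To each graph $G$ on $\mathbb{N}$ one can associate a signal in
$E=\{-1,1\}^{\mathbb{N}}$ such that the following hold.
\begin{enumerate}
\item The signal is reversible, Feller and purely nondeterministic, but not
absolutely regular. Its law depends continuously on $G$.
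\item If $G$ has no infinite clique, then (\ref{eq:exchg}) holds for every
observation kernel, degenerate or not.
\item If $G$ has an infinite clique, there is a bounded continuous
$h:E\to\mathbb{R}$ such that (\ref{eq:exchg}) fails for
$Y_n=h(X_n)+\varepsilon\gamma_n$, for every $\varepsilon>0$.
\end{enumerate}
\end{thm}

The graph without edges already shows that \emph{absolute regularity is not
necessary for the Kunita property}. By Theorem \ref{thm:two}, it also shows
that the Kunita property is not preserved by independent products. Letting the
graph vary rules out any replacement for absolute regularity.

\begin{cor}
\label{cor:borel}
Let $E=\{-1,1\}^{\mathbb{N}}$ and $\mathscr{S}\subset\mathcal{P}(E^{\mathbb{Z}})$.
Suppose that for every reversible Feller signal in $E$:
\begin{enumerate}
\item its law is in $\mathscr{S}$ if (\ref{eq:exchg}) holds for all observation
kernels;
\item its law is not in $\mathscr{S}$ if (\ref{eq:exchg}) fails for
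$Y_n=h(X_n)+\gamma_n$ with some continuous $h:E\to\mathbb{R}$.
\end{enumerate}
Then $\mathscr{S}$ is not a Borel set, nor even an analytic set.
\end{cor}

A condition obtained from the finite dimensional distributions by countably
many limits, suprema and infima defines a Borel set. This includes the usual
mixing conditions \cite{Bra05}, with or without rates. No such condition is
equivalent to the Kunita property. The same is true if we admit degenerate
observations, or if we admit only bounded continuous sensors in Gaussian noise.

Let us indicate why the second part of Theorem \ref{thm:graph} is true. The
coordinates of the signal evolve on widely separated time scales. Seen from the
first $i$ coordinates, the others form a frozen parameter $\theta$ of a finite
hidden Markov model. The remote past can help the filter only by revealing
$\theta$. But $\theta$ changes so rarely that the observer learns on his own how
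the observations are distributed given $\theta$. It remains to decide whether
this distribution determines the filter. For a generic transition matrix it
does, unless a symmetry intervenes, and we use the graph to prescribe which sets
of coordinates are symmetric.

\begin{rem}
Several ideas are borrowed. A sign that is determined by its increments only
together with the remote past underlies the examples in \cite{Bla57,BCL04}, and
the use of long memory to overcome noise is due to \cite{vH12}. Entropy was used
to prove stability of filters in \cite{RvH15}, and identifiability of a static
parameter in \cite{Pap02}. The algebraic approach to identifiability goes back
to Blackwell and Koopmans \cite{BK57}. Corollary \ref{cor:borel} is in the
spirit of the anti-classification theorems of ergodic theory \cite{FRW11}.
\end{rem}

Two natural questions are not answered here. The function $h$ that we construct
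for Theorem \ref{thm:two} is unbounded, and we have no analogous
characterization for two copies and bounded $h$. Also, the signals of Theorem
\ref{thm:graph} mix extremely slowly, and we do not know whether absolute
regularity is necessary for one copy of a strongly mixing signal.

Section \ref{sec:two} proves Theorem \ref{thm:two}. The signals of Theorem
\ref{thm:graph} are constructed in section \ref{sec:construct} and analyzed in
section \ref{sec:graph}. The appendix contains proofs of two known facts on
Markov chains.

\section{Proof of Theorem \ref{thm:two}}
\label{sec:two}

\subsection{A symmetry lemma}

We first put the argument of section \ref{sec:simple} in a form that tolerates
finitely many errors.

\begin{lem}
\label{lem:sign}
Suppose that random variables $s_j\in\{-1,0,1\}$ and $z_j\in\{-1,1\}$, $j\ge1$,
satisfy the following.
\begin{enumerate}
\item Each $z_j$ is $\FY$-measurable. For each $n\le0$, the variable $s_j$ is
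$\FY\vee\FF^X_{-\infty,n}$-measurable for all large $j$.
\item Almost surely, $s_js_{j+1}=z_j$ for all large $j$.
\item $((s_j)_{j\ge1},Y)$ and $((-s_j)_{j\ge1},Y)$ have the same law.
\end{enumerate}
Then (\ref{eq:exchg}) fails.
\end{lem}

\begin{proof}
By property 2, the sequence $s_jz_1\cdots z_{j-1}$ is a.s.\ eventually constant,
with limit $S\in\{-1,1\}$. By property 1, $S$ is a.s.\ measurable with respect
to the left side of (\ref{eq:exchg}). By property 3, $\EE[S|\FY]=0$. Thus $S$
is not a.s.\ $\FY$-measurable.
\end{proof}

\subsection{Construction of the sensor}

If $X$ is absolutely regular, so is $(X,X')$. The implications
$1\Rightarrow2\Rightarrow3$ therefore follow from Theorems \ref{thm:vh} and
\ref{thm:kunita}. Now suppose that $X$ is not absolutely regular. By Theorem
\ref{thm:kunita}, we must find $h$ such that (\ref{eq:exchg}) fails for the
signal $(X,X')$. If $X$ is not purely nondeterministic, $h=0$ will do, so we
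assume that it is. Then $X$ is mixing and $(X,X')$ is ergodic.

By Lemma \ref{lem:berbee} in the appendix, the law $\nu_n$ of $(X_0,X_n)$ is
singular with respect to $\mu\otimes\mu$ for every $n\ge1$. In particular,
$\mu$ has no atoms, as by recurrence an atom $x$ would satisfy
$\nu_n\{(x,x)\}>0$ for some $n$. We make the following choices in turn.
\begin{itemize}
\item Choose disjoint Borel sets $A_1,A_2,\ldots\subset E$ of positive measure.

\item By ergodicity, choose $0=n_0<n_1<\cdots$ so that, with
$I_j=\{t\in\mathbb{Z}:-n_j<t\le-n_{j-1}\}$,
\begin{equation}
\label{eq:visit}
 \PP[X_t\in A_j\mbox{ and }X_t'\in A_j\mbox{ for some }t\in I_j]\ge1-2^{-j}.
\end{equation}

\item Choose finite Borel partitions $\mathcal{Q}_1,\mathcal{Q}_2,\ldots$ of
$E$, each refining the previous one, and sets $\Gamma_{j,n}\subset E\times E$
that are unions of products of two cells of $\mathcal{Q}_j$, so that
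\begin{equation}
\label{eq:test}
 \nu_n(\Gamma_{j,n}^c)+(\mu\otimes\mu)(\Gamma_{j,n})\le2^{-j}n_{j+1}^{-2}
 \qquad\mbox{for }1\le n\le n_{j+1}.
\end{equation}
This is possible by singularity, since any Borel set can be approximated by
finite unions of rectangles with respect to $\nu_n+\mu\otimes\mu$.

\item List the pairs $(j,C)$, $C\in\mathcal{Q}_j$, in order of increasing $j$.
Assign to them numbers $b(j,C)\ge2^jn_j$, each at least five times the previous
one, and let $b_j=\min_Cb(j,C)$.
\end{itemize}
Define $h(x)=b(j,C)$ for $x\in A_j\cap C$, $C\in\mathcal{Q}_j$, and $h(x)=0$
for $x\notin\bigcup_jA_j$. The open intervals
$J(j,C)=(\frac12b(j,C),\frac52b(j,C))$ are disjoint.

\subsection{Tracking the two copies}

Consider the following three statements.
\begin{enumerate}
\item[(a)] There is $t\in I_j$ with $X_t,X_t'\in A_j$.
\item[(b)] $|\gamma_t|<b_j/10$ for all $t\in I_j$.
\item[(c)] For all $-n_{j+1}<s<t\le0$, the pairs $(X_s,X_t)$ and $(X_s',X_t')$
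are in $\Gamma_{j,t-s}$, while the pairs $(X_s,X_t')$ and $(X_s',X_t)$ are not.
\end{enumerate}
By (\ref{eq:visit}), Markov's inequality and (\ref{eq:test}), respectively, each
of them fails with probability at most $10\cdot2^{-j}$. Thus a.s.\ all three
hold for all large $j$.

Suppose (b) holds, let $t\in I_j$, and put $M=\max\{h(X_t),h(X_t')\}$. If
neither $X_t$ nor $X_t'$ is in $\bigcup_{k\ge j}A_k$, then $M\le b_j/5$ and so
$Y_t<b_j/2$. Otherwise $M=b(k,C)$ for some $k\ge j$ and $C\in\mathcal{Q}_k$,
and then $Y_t\in J(k,C)$. It follows that
\begin{equation}
\label{eq:decode}
 Y_t\in J(j,C)\quad\mbox{if and only if}\quad
 \max\{h(X_t),h(X_t')\}=b(j,C).
\end{equation}
Let $\tau_j$ be the last time $t\in I_j$ at which $Y_t\in J(j,C)$ for some
$C\in\mathcal{Q}_j$, and let $C_j$ be this cell. If there is no such time, let
$\tau_j=-n_{j-1}$ and let $C_j$ be a fixed cell. By (a) and (\ref{eq:decode}),
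a.s.\ for all large $j$ at least one of the two copies is in $C_j$ at time
$\tau_j$. Define
$$
 s_j=\mathbf{1}_{C_j}(X_{\tau_j})-\mathbf{1}_{C_j}(X_{\tau_j}'),\qquad
 z_j=\begin{cases}
 1&\mbox{if }C_{j+1}\times C_j\subset\Gamma_{j,\tau_j-\tau_{j+1}},\\
 -1&\mbox{otherwise.}\end{cases}
$$
We verify the assumptions of Lemma \ref{lem:sign} for the signal $(X,X')$.
Property 1 holds as $\tau_j$ and $C_j$ are $\FY$-measurable and
$\tau_j\le-n_{j-1}$. Interchanging $X$ and $X'$ leaves $Y$ fixed and changes the
sign of each $s_j$, which gives property 3.

For property 2, note that the rectangle $C_{j+1}\times C_j$ is either contained
in $\Gamma_{j,\tau_j-\tau_{j+1}}$ or disjoint from it, because
$\mathcal{Q}_{j+1}$ refines $\mathcal{Q}_j$. Let $j$ be large. Pick a copy that
is in $C_{j+1}$ at time $\tau_{j+1}$, and a copy that is in $C_j$ at time
$\tau_j$. By (c), we have $z_j=1$ if these are the same copy and $z_j=-1$ if
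they are not. As $z_j$ does not depend on our choices, each choice must have
been unique. Thus $s_j$ and $s_{j+1}$ are nonzero and $s_js_{j+1}=z_j$. By Lemma
\ref{lem:sign}, (\ref{eq:exchg}) fails. This proves $3\Rightarrow1$.

Finally, suppose that the support of $\mu$ is not compact. It then contains a
sequence of distinct points with no convergent subsequence. We take the $A_j$ to
be disjoint open balls around these points with radii tending to zero, so that
they form a locally finite family. Choose compact sets $D_k\subset A_k$ on which
$h$ is continuous, with $\mu(A_k\setminus D_k)\le2^{-k}/n_k$. By Tietze's
theorem there are continuous functions $h_k$ that equal $h$ on $D_k$, vanish off
$A_k$, and satisfy $0\le h_k\le\sup_{A_k}h$. Then $\tilde h=\sum_kh_k$ is
continuous. As
$$
 \sum_jn_j\sum_{k\ge j}\mu(A_k\setminus D_k)<\infty,
$$
a.s.\ for all large $j$ neither copy visits
$\bigcup_{k\ge j}(A_k\setminus D_k)$ during $I_j$. Outside this set,
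$\tilde h=h$ on $\bigcup_{k\ge j}A_k$ and $0\le\tilde h\le b_j/5$ elsewhere.
Therefore (\ref{eq:decode}) remains true for large $j$ when $Y$ is defined using
$\tilde h$, and the rest of the argument is unchanged. \qed

\begin{rem}
Only $\EE|\gamma_0|<\infty$ was used to prove that (\ref{eq:exchg}) fails. The
same sensor therefore works at every noise level.
\end{rem}

\section{Construction}
\label{sec:construct}

Let $E=\{-1,1\}^{\mathbb{N}}$ with the uniform measure $\mu$. Write
$[i]=\{1,\ldots,i\}$ and $E_i=\{-1,1\}^{[i]}$, and denote by $x^{[i]}$ the first
$i$ coordinates of $x$. Let $V_i$ be the space of real functions on $E_i$, with
the inner product defined by the uniform measure. We regard $V_i$ as a subspace
of $V_{i+1}$ and of $C(E)$. The characters $\chi_B(x)=\prod_{k\in B}x^k$,
$B\subset[i]$, form an orthonormal basis of $V_i$.

\subsection{Finite chains}

Fix a graph $G$ on $\mathbb{N}$. We partition the finite subsets of $\mathbb{N}$
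into \emph{blocks}.
\begin{itemize}
\item Each finite clique, including the empty set and the singletons, forms a
block by itself.
\item For each $k$, the sets with largest element $k$ that are not cliques form
one block, if there are any.
\end{itemize}
For a block $\beta$, let $V_\beta=\mathrm{span}\{\chi_B:B\in\beta\}$. Then $V_i$
is an orthogonal sum of spaces $V_\beta$, and this decomposition depends only on
the restriction of $G$ to $[i]$.

\begin{defn}
A symmetric stochastic matrix $R$ on $E_i$ with strictly positive entries is
\emph{admissible} if:
\begin{enumerate}
\item $R$ leaves each $V_\beta\subset V_i$ invariant.
\item The eigenvalues of $R$ are simple and nonzero.
\item No eigenvector of $R$ in $V_\beta$ is orthogonal to a nonzero
rational-valued function in $V_\beta$.
\end{enumerate}
\end{defn}

The matrix $P_0=1$ on the one-point space $E_0$ is admissible.

\begin{lem}
\label{lem:extend}
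Let $P_{i-1}$ be admissible on $E_{i-1}$ and let $0<\lambda\le\frac12$. There is
an admissible matrix $P_i$ on $E_i$ that agrees with $P_{i-1}$ on $V_{i-1}$ and
that, from every state, changes the $i$th coordinate with probability at most
$\lambda$.
\end{lem}

\begin{proof}
Let $R$ move the first $i-1$ coordinates according to $P_{i-1}$ and,
independently, flip the $i$th with probability $\lambda/2$. Then $R$ is symmetric
with positive entries, and for $f\in V_{i-1}$
$$
 Rf=P_{i-1}f,\qquad R(\chi_{\{i\}}f)=(1-\lambda)\,\chi_{\{i\}}P_{i-1}f.
$$
Subsets of cliques are cliques, so $\chi_B$ is an eigenvector of $R$ for every
clique $B\subset[i]$. Being symmetric, $R$ also preserves the orthogonal
complement of these eigenvectors in $\chi_{\{i\}}V_{i-1}$. Thus $R$ has
property 1.

On each $V_\beta\subset\chi_{\{i\}}V_{i-1}$, replace $R$ by a nearby self-adjoint
operator $R_\beta$. The resulting matrix $P_i$ is symmetric and agrees with
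$P_{i-1}$ on $V_{i-1}$, so that $P_i1=1$. If the perturbation is small, its
entries are positive and it flips the $i$th coordinate with probability at most
$\lambda$. Property 2 holds for Lebesgue-a.e.\ choice of the $R_\beta$. If
$w\in V_\beta$, $w\ne0$, is orthogonal to an eigenvector of $R_\beta$, then
$\det(w,R_\beta w,\ldots,R_\beta^{d-1}w)=0$, where $d=\dim V_\beta$. This
determinant is a nonzero polynomial in $R_\beta$, as is seen by taking distinct
eigenvalues and eigenvectors none of which is orthogonal to $w$. There are
countably many rational $w$, so property 3 also holds for a.e.\ choice.
\end{proof}

\subsection{Identifiability}

Fix an admissible matrix $R$ on $E_i$. For an observation kernel $\Psi$ on
$E_i$, let $(\xi_t,\eta_t)_{t\in\mathbb{Z}}$ be the stationary hidden Markov
model defined by $R$ and $\Psi$. We write
$$
 Q_m^\Psi=\mbox{law of }(\eta_t)_{1\le t\le m},\qquad
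 K_{j,r}^\Psi=\mbox{law of }(\xi_t^{[j]},\eta_t)_{1\le t\le r}.
$$
The \emph{influence} of a coordinate $a\in[i]$ is
$$
 \mathrm{Inf}_a(\Psi)=2^{-i}\sum_{x\in E_i}
 \|\Psi(x,\,\cdot\,)-\Psi(x^{(a)},\,\cdot\,)\|,
$$
where $x^{(a)}$ is $x$ with coordinate $a$ flipped. We call $\Psi$
\emph{$(j,\alpha)$-sensitive} if $[i]\setminus[j]$ contains three pairwise
nonadjacent vertices of $G$, each of influence at least $\alpha$.

\begin{prop}
\label{prop:ident}
Let $\Psi,\Psi'$ be observation kernels from $E_i$ to $F$, and let $\Psi$ be
$(j,\alpha)$-sensitive for some $\alpha>0$. If $Q_m^\Psi=Q_m^{\Psi'}$ for all
$m$, then $K_{j,r}^\Psi=K_{j,r}^{\Psi'}$ for all $r$.
\end{prop}

\begin{proof}
\emph{Step 1: an isometry.} For bounded measurable $\phi:F\to\mathbb{R}$, let
$M_\phi$ and $M_\phi'$ be the operators on $V_i$ of multiplication by $\Psi\phi$
and $\Psi'\phi$. If $W$ is a noncommutative polynomial in $R$ and the $M_\phi$,
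let $W'$ be the same polynomial in $R$ and the $M_\phi'$. Our assumption states
that
\begin{equation}
\label{eq:words}
 \langle1,W1\rangle=\langle1,W'1\rangle
\end{equation}
for $W=M_{\phi_1}RM_{\phi_2}R\cdots RM_{\phi_m}$. Taking some of the $\phi_t$
equal to $1$, we obtain (\ref{eq:words}) for every monomial in which no two
multiplication operators are adjacent. But $R$ is invertible, so the identity is
a linear combination of positive powers of $R$. Hence (\ref{eq:words}) holds for
all $W$.

As $R$, $M_\phi$ and $M_\phi'$ are self-adjoint, applying (\ref{eq:words}) to
$W^*W$ shows that $W1$ and $W'1$ have the same norm. Thus $U(W1)=W'1$ defines a
linear isometry from the space $\mathcal{H}$ of all vectors $W1$ into $V_i$. It
satisfies $U1=1$ and $UW=W'U$ on $\mathcal{H}$.

Let $\psi_1,\ldots,\psi_q$ be the distinct measures among the
$\Psi(x,\,\cdot\,)$ and $\Psi'(x,\,\cdot\,)$. Let $u_k$ and $u_k'$ be the
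indicators of $\{x:\Psi(x,\,\cdot\,)=\psi_k\}$ and
$\{x:\Psi'(x,\,\cdot\,)=\psi_k\}$. Choose $\phi$ so that the numbers
$\psi_k(\phi)$ are distinct. By Lagrange interpolation, there is a polynomial
that maps $\Psi\phi$ to $u_k$ and $\Psi'\phi$ to $u_k'$. Therefore
$$
 u_kw\in\mathcal{H}\quad\mbox{and}\quad U(u_kw)=u_k'\,Uw
 \qquad\mbox{for }w\in\mathcal{H}.
$$
Every function $\Psi\phi$ is a linear combination of the $u_k$. So $\mathcal{H}$
is the smallest subspace that contains $1$ and is invariant under $R$ and under
multiplication by the $u_k$.

\emph{Step 2: $U$ acts by a sign on each block.} The spectrum of $R$ is simple.
Thus each eigenvector $e$ lies in one of the $V_\beta$, and is either in
$\mathcal{H}$ or orthogonal to it. In the former case $Ue=\sigma_ee$ with
$\sigma_e\in\{-1,1\}$, because $U$ commutes with $R$.

Let $\mathcal{H}_0$ be the sum of those $V_\beta\subset\mathcal{H}$ on which $U$
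is plus or minus the identity. We claim that $\mathcal{H}_0=\mathcal{H}$. As
$\mathcal{H}_0$ contains $1$ and is $R$-invariant, it suffices to show that
$w=u_k\chi_B$ is in $\mathcal{H}_0$ whenever $\chi_B\in\mathcal{H}_0$. Both $w$
and $w'=Uw=\pm u_k'\chi_B$ are rational-valued, and hence so are their
projections $w_\beta,w_\beta'$ on each $V_\beta$. Suppose that $w_\beta\ne0$. By
admissibility, every eigenvector $e\in V_\beta$ has $\langle e,w\rangle\ne0$. It
is therefore in $\mathcal{H}$, and
$\langle e,w'\rangle=\sigma_e\langle e,w\rangle$. The rational-valued function
$w_\beta'-\sigma_ew_\beta$ is thus orthogonal to $e$, so it vanishes. It follows
that $\sigma_e$ is the same for all eigenvectors $e\in V_\beta$, that is,
$V_\beta\subset\mathcal{H}_0$. This proves the claim.

We have shown that $\mathcal{H}=\mathrm{span}\{\chi_B:B\in\mathscr{B}\}$ for a
union of blocks $\mathscr{B}$, and that $U\chi_B=\sigma(B)\chi_B$ for a sign
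$\sigma$ that is constant on blocks.

\emph{Step 3: $U$ commutes with functions of the first $j$ coordinates.} Write
$\hat u(C)=\langle u,\chi_C\rangle$. Suppose that $\hat u_k(C)\ne0$ for some $k$,
and let $B\in\mathscr{B}$. Comparing the coefficients of $\chi_{B\sd C}$ in
$U(u_k\chi_B)=\sigma(B)u_k'\chi_B$ gives $B\sd C\in\mathscr{B}$ and
$\sigma(B\sd C)\hat u_k(C)=\sigma(B)\hat u_k'(C)$. The case $B=\varnothing$
reads $\sigma(C)\hat u_k(C)=\hat u_k'(C)$. Hence
\begin{equation}
\label{eq:mult}
 B\sd C\in\mathscr{B},\qquad\sigma(B\sd C)=\sigma(B)\sigma(C)
 \qquad\mbox{for all }B\in\mathscr{B}.
\end{equation}
By iteration, (\ref{eq:mult}) holds for all $C$ in the group $\mathscr{C}$
generated by such sets under symmetric difference.

Take three pairwise nonadjacent vertices in $[i]\setminus[j]$ of positive
influence. For each of them, some $u_k$ depends on that coordinate. So each of
them belongs to an element of $\mathscr{C}$, and hence to exactly half of the
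elements of $\mathscr{C}$. Fix $B\in\mathscr{B}$. If $C$ is uniform in
$\mathscr{C}$, then $B\sd C$ contains on average $3/2$ of the three vertices. We
can therefore choose $C\in\mathscr{C}$ such that $B\sd C$ contains at least two.

For any $A\subset[j]$, the sets $B\sd C$ and $B\sd C\sd A$ are then not cliques
and have the same largest element. They lie in the same block. Applying
(\ref{eq:mult}) twice, we find that $B\sd A\in\mathscr{B}$ and
$$
 \sigma(B\sd A)=\sigma(B\sd C\sd A)\,\sigma(C)=\sigma(B\sd C)\,\sigma(C)
 =\sigma(B).
$$
Thus multiplication by $\chi_A$ preserves $\mathcal{H}$ and commutes with $U$.

\emph{Step 4: conclusion.} The law $K_{j,r}^\Psi$ is determined by the numbers
$$
 \EE\prod_{t=1}^r\chi_{A_t}(\xi_t)\phi_t(\eta_t)=
 \langle1,\chi_{A_1}M_{\phi_1}R\,\chi_{A_2}M_{\phi_2}R\cdots
 \chi_{A_r}M_{\phi_r}1\rangle,\qquad A_t\subset[j].
$$
Applying $U$ to both vectors in the inner product replaces each $M_\phi$ by
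$M_\phi'$. The result is the corresponding number for $\Psi'$.
\end{proof}

We will need a stable form of this result. It is crucial that the constants do
not depend on the observation space.

\begin{cor}
\label{cor:ident}
For every $r\ge1$ and $\alpha>0$ there are $m\ge r$ and $0<\delta\le1$ with the
following property. For all $F$, all $j<i$ and all kernels $\Psi,\Psi'$ from
$E_i$ to $F$ such that $\Psi$ is $(j,\alpha)$-sensitive,
$$
 \|Q_m^\Psi-Q_m^{\Psi'}\|\le\delta\quad\mbox{implies}\quad
 \|K_{j,r}^\Psi-K_{j,r}^{\Psi'}\|\le\alpha.
$$
\end{cor}

\begin{proof}
We use Blackwell's standard measure \cite{Bla51}. Let
$\varphi=\sum_x\{\Psi(x,\,\cdot\,)+\Psi'(x,\,\cdot\,)\}$. The densities $v_x$ of
$\Psi(x,\,\cdot\,)$ and $v_x'$ of $\Psi'(x,\,\cdot\,)$ with respect to $\varphi$
define a map from $F$ to the simplex $\Sigma$ of probability vectors
$(v_x,v_x')_{x\in E_i}$. The image $\kappa$ of $\varphi$ under this map satisfies
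\begin{equation}
\label{eq:std}
 \int v_x\,d\kappa=\int v_x'\,d\kappa=1\qquad\mbox{for all }x\in E_i.
\end{equation}
Conversely, any measure $\kappa$ on $\Sigma$ satisfying (\ref{eq:std}) arises
from the kernels $\Psi(x,\,\cdot\,)=v_x\kappa$ and
$\Psi'(x,\,\cdot\,)=v_x'\kappa$ with values in $\Sigma$. These measures form a
weakly compact set. The influences and the two distances in the statement are
finite sums of integrals of absolute values of polynomials with respect to
product powers of $\kappa$. They are therefore weakly continuous functions of
$\kappa$.

If the claim is false, there is a counterexample $\kappa_m$ with $\delta=1/m$ for
every $m\ge r$. Pass to a convergent subsequence along which $j$ and the three
influential vertices are constant. As $\|Q_m^\Psi-Q_m^{\Psi'}\|$ is nondecreasing
in $m$, the limiting kernels satisfy $Q_m^\Psi=Q_m^{\Psi'}$ for all $m$. But
$\Psi$ is $(j,\alpha)$-sensitive and
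$\|K_{j,r}^\Psi-K_{j,r}^{\Psi'}\|\ge\alpha$, contradicting Proposition
\ref{prop:ident}.
\end{proof}

\subsection{The signal}

Let $H(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$, and note that
$H(\lambda)\ge\lambda$ on $[0,\frac12]$. We construct admissible matrices $P_i$
for all graphs at once, in such a way that $P_i$ depends only on the restriction
of $G$ to $[i]$. Put $\lambda_1=\frac12$. Given $\lambda_i$, obtain $P_i$ from
$P_{i-1}$ by Lemma \ref{lem:extend} with $\lambda=\lambda_i$. Only finitely many
matrices $P_i$ occur as $G$ varies, so the following choices can be made to work
for all of them.
\begin{itemize}
\item Let $p_i>0$ be a lower bound on the entries of $P_i$. Choose $r_i\ge2i$
with $(1-p_i)^{r_i/2}\le1/i$.
\item Let $m_i,\delta_i$ be as in Corollary \ref{cor:ident} for $R=P_i$, $r=r_i$
and $\alpha=1/i$. Put $\epsilon_i=\delta_i/i$.
\item Choose $L_i$ with $(1-p_i)^{L_i}\le\epsilon_i$, and put $N_i=L_i+m_i$.
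\item By the law of large numbers, choose $T_i\ge i$ such that the stationary
chain $\xi$ with transition matrix $P_i$ satisfies, with probability at least
$1-2^{-i}$,
\begin{equation}
\label{eq:lln}
 \bigg|\frac1{T_i}\sum_{-T_i<t\le0}\gamma_t\bigg|\le9^{-i},\qquad
 \max_{\varnothing\ne B\subset[i]}
 \bigg|\frac1{T_i}\sum_{-T_i<t\le0}\chi_B(\xi_t)\bigg|\le9^{-i}.
\end{equation}
\item Choose $0<\lambda_{i+1}\le\frac12$ with
$H(\lambda_{i+1})\le\frac12\min\{H(\lambda_i),\epsilon_i^2/N_i,2^{-i}/T_i\}$.
\end{itemize}
The last choice ensures that
\begin{equation}
\label{eq:slow}
 \sum_{k>i}\lambda_k\le\sum_{k>i}H(\lambda_k)\le
 \min\{\epsilon_i^2/N_i,\,2^{-i}/T_i\}\qquad\mbox{for all }i\ge1.
\end{equation}

For each $x\in E$, the measures $P_i(x^{[i]},\,\cdot\,)$ are consistent. They
define a transition kernel $P$ on $E$ with $Pf=P_if$ for $f\in V_i$, which is
reversible with respect to $\mu$. The signal associated to $G$ is the stationary
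process $X$ with kernel $P$ and marginal law $\mu$. Note that $X^{[i]}$ is a
Markov chain with transition matrix $P_i$ in the filtration of $X$. Moreover, in
each step and from every state, coordinate $k$ changes with probability at most
$\lambda_k$.

\section{Proof of Theorem \ref{thm:graph}}
\label{sec:graph}

\subsection{First part}

The kernel $P$ is Feller as it preserves the dense subspace $\bigcup_iV_i$ of
$C(E)$. The law of $X^{[i]}$ depends only on the restriction of $G$ to $[i]$,
which gives continuity in $G$. Since $P_i$ has positive entries,
$\EE[Z|\FF^X_{-\infty,n}]\to\EE Z$ as $n\to-\infty$ whenever $Z$ depends on
finitely many coordinates at finitely many times. Such $Z$ are dense, so $X$ is
purely nondeterministic. Finally, $\sum_k\lambda_k<\infty$ implies that $X_0$ and
$X_n$ a.s.\ differ in only finitely many coordinates. Thus
$P^n(x,\,\cdot\,)\perp\mu$ for $\mu$-a.e.\ $x$, and $X$ is not absolutely
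regular.

\subsection{Second part}

Suppose that $G$ has no infinite clique, and fix any observation kernel $\Phi$.
Denote the left side of (\ref{eq:exchg}) by $\mathcal{G}$. Fix $j,l\ge1$ and a
function $f:E_j^{l+1}\to[0,1]$, and define
$$
 Z=f(X_{-l}^{[j]},\ldots,X_0^{[j]}),\qquad
 \rho(\mathcal{C})=\EE\big[(Z-\EE[Z|\mathcal{C}])^2\big]
$$
for any $\sigma$-field $\mathcal{C}$. We are going to prove that
\begin{equation}
\label{eq:goal}
 \rho(\FY)\le\rho(\mathcal{G}).
\end{equation}
As $\FY\subset\mathcal{G}$, this gives $\EE[Z|\mathcal{G}]=\EE[Z|\FY]$. The same
then holds for the product of $Z$ with any bounded $\FY$-measurable variable.
These products are total in $L^2(\FF^X_{-\infty,0}\vee\FY)$, which contains
$L^2(\mathcal{G})$. Thus (\ref{eq:goal}) implies (\ref{eq:exchg}).

Let $i>\max\{j,l\}$, and drop the index $i$ from
$r_i,m_i,\delta_i,\epsilon_i,L_i,N_i$. Let $\theta=(X_0^k)_{k>i}$ be the slow
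coordinates at time zero. Freezing them defines a random observation kernel on
$E_i$,
$$
 \Phi_\theta(x,\,\cdot\,)=\Phi((x,\theta),\,\cdot\,),\qquad x\in E_i.
$$
The laws $Q_m^\Psi$ and $K^\Psi:=K_{j,r}^\Psi$ refer to the matrix $R=P_i$.

\begin{lem}
\label{lem:freeze}
Given $\FF^X_{-\infty,0}\vee\FY$, the conditional law of
$(X_t^{[i]},Y_t)_{1\le t\le N}$ is within distance $\epsilon$ of the law of the
finite model with kernels $P_i$ and $\Phi_\theta$ started at $X_0^{[i]}$. The
conditional law of $(X_t^{[i]},Y_t)_{L<t\le N}$ is within distance $2\epsilon$
of the stationary law of that model.
\end{lem}

\begin{proof}
Given the signal, draw $\tilde Y_t$ independently from
$\Phi_\theta(X_t^{[i]},\,\cdot\,)$, in such a way that $\tilde Y_t=Y_t$ whenever
$(X_t^k)_{k>i}=\theta$. Then $(X_t^{[i]},\tilde Y_t)_{t\ge1}$ has the conditional
law of the finite model. By (\ref{eq:slow}), some coordinate $k>i$ changes by
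time $N$ with conditional probability at most $\epsilon^2\le\epsilon$. For the
second claim, note that $P_i^L(x,\,\cdot\,)$ is within
$(1-p_i)^L\le\epsilon$ of the uniform distribution.
\end{proof}

The next lemma states that the observer knows the law of the observations given
$\theta$.

\begin{lem}
\label{lem:learn}
$\EE\,\big\|Q_m^{\Phi_\theta}-\PP[(Y_t)_{L<t\le N}\in\,\cdot\,|\FY]\big\|
\le3\epsilon$.
\end{lem}

\begin{proof}
Fix $i'>i$ and consider the finite-valued process $\zeta_t=(X_t^k)_{i<k\le i'}$.
Denoting conditional entropy by $\HH$, we have by stationarity
$$
 \HH(\zeta_0|\FY)=\HH(\zeta_N|\FF^Y_{-\infty,N})\le
 \HH(\zeta_0|\FF^Y_{-\infty,N})+\HH(\zeta_N|\zeta_0).
$$
The conditional mutual information between $\zeta_0$ and $(Y_1,\ldots,Y_N)$ given
$\FY$ is therefore at most $\HH(\zeta_N|\zeta_0)$. Now $\zeta_N$ is determined by
$\zeta_0$ and the indicators of the sign changes of its coordinates, so
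$\HH(\zeta_N|\zeta_0)\le N\sum_{k>i}H(\lambda_k)\le\epsilon^2$ by
(\ref{eq:slow}). By Pinsker's inequality,
$$
 \EE\,\big\|\PP[(Y_t)_{1\le t\le N}\in\,\cdot\,|\FY\vee\sigma\{\zeta_0\}]-
 \PP[(Y_t)_{1\le t\le N}\in\,\cdot\,|\FY]\big\|\le\epsilon.
$$
The distance is a supremum over a countable algebra of events. Letting
$i'\to\infty$, martingale convergence and Fatou's lemma thus allow us to replace
$\zeta_0$ by $\theta$. By Lemma \ref{lem:freeze}, the conditional law of
$(Y_t)_{L<t\le N}$ given $\FY\vee\sigma\{\theta\}$ is within $2\epsilon$ of
$Q_m^{\Phi_\theta}$. This proves the claim.
\end{proof}

Identifiability now shows that the observer also knows the joint law of the
observations and the first $j$ coordinates.

\begin{lem}
\label{lem:joint}
Let $\bar K=\PP[(X_t^{[j]},Y_t)_{L<t\le L+r}\in\,\cdot\,|\FY]$. Then
$\EE\|\bar K-K^{\Phi_\theta}\|\to0$ as $i\to\infty$.
\end{lem}

\begin{proof}
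Enlarge the probability space so that it carries $\theta'$ such that $\theta$ and
$\theta'$ are conditionally i.i.d.\ given $\FY$. By Lemma \ref{lem:freeze},
$\bar K$ is within $2\epsilon\le2/i$ of $\EE[K^{\Phi_{\theta'}}|\FY]$. By
convexity of the distance, it suffices to show that
\begin{equation}
\label{eq:copies}
 \EE\|K^{\Phi_\theta}-K^{\Phi_{\theta'}}\|\xrightarrow{i\to\infty}0.
\end{equation}
Define $d_a(x)=\|\Phi(x,\,\cdot\,)-\Phi(x^{(a)},\,\cdot\,)\|$ for $x\in E$, and
let $D=\{a\in\mathbb{N}:\mu(d_a)>0\}$.

Suppose first that $D$ is finite. For each Borel set $A\subset F$, the function
$\Phi(\,\cdot\,,A)$ is a.e.\ invariant under flipping any coordinate outside $D$.
Its expansion in characters thus involves only subsets of $D$. Letting $A$ run
through a countable generating algebra, we see that $\Phi(x,\,\cdot\,)$ is a.e.\
equal to a function of $(x^a)_{a\in D}$. Hence $\Phi_\theta=\Phi_{\theta'}$ a.s.\
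as soon as $D\subset[i]$, and (\ref{eq:copies}) holds.

Suppose now that $D$ is infinite. As $G$ has no infinite clique, Ramsey's theorem
yields three pairwise nonadjacent vertices in $D\setminus[j]$. For each such
vertex $a$,
$$
 \mathrm{Inf}_a(\Phi_\theta)=\EE[d_a(X_0)|(X_0^k)_{k>i}]
 \xrightarrow{i\to\infty}\mu(d_a)>0\quad\mbox{a.s.}
$$
by reverse martingale convergence and Kolmogorov's zero-one law. So
$\Phi_\theta$ is $(j,1/i)$-sensitive with probability tending to one. On the
other hand, Lemma \ref{lem:learn} applies to both $\theta$ and $\theta'$, so that
$$
 \PP\big[\|Q_m^{\Phi_\theta}-Q_m^{\Phi_{\theta'}}\|>\delta\big]\le
 6\epsilon/\delta=6/i.
$$
By the choice of $m$ and $\delta$, we have
$\|K^{\Phi_\theta}-K^{\Phi_{\theta'}}\|\le1/i$ with probability tending to one.
This gives (\ref{eq:copies}).
\end{proof}

We can now prove (\ref{eq:goal}). For a probability measure $K$ on
$(E_j\times F)^r$, define the Bayes risk
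$$
 \mathcal{R}(K)=\inf_\phi\int
 \{f(x_{r-l},\ldots,x_r)-\phi(y_1,\ldots,y_r)\}^2\,dK,
$$
where the infimum is over measurable $\phi:F^r\to[0,1]$. Clearly
$|\mathcal{R}(K)-\mathcal{R}(K')|\le\|K-K'\|$. The infimum can be restricted to a
fixed countable family of simple functions. Consequently, if $K$ is the
conditional law of a segment of $(X^{[j]},Y)$ of length $r$ given a
$\sigma$-field $\mathcal{C}$, then $\EE\mathcal{R}(K)$ is the least mean square
error in estimating $f$ from $\mathcal{C}$ and the observations in that segment.

To bound $\rho(\FY)$, shift time by $L+r$ and discard the observations
$Y_1,\ldots,Y_L$. Using Lemma \ref{lem:joint}, we obtain as $i\to\infty$
\begin{equation}
\label{eq:free}
 \rho(\FY)\le\EE\mathcal{R}(\bar K)\le\EE\mathcal{R}(K^{\Phi_\theta})+o(1).
\end{equation}
To bound $\rho(\mathcal{G})$, let $K_x^\Psi$ be the law of
$(\xi_t^{[j]},\eta_t)_{1\le t\le r}$ in the finite model given $\xi_0=x$. Shift
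time by $r$ and apply the first claim of Lemma \ref{lem:freeze}. As $X_0^{[i]}$
is uniform and independent of $\theta$, we obtain
$$
 \rho(\mathcal{G})\ge\rho(\FY\vee\FF^X_{-\infty,-r})\ge
 \EE\bigg[2^{-i}\sum_{x\in E_i}\mathcal{R}(K_x^{\Phi_\theta})\bigg]-\epsilon.
$$
For any $\Psi$, the difference
$\mathcal{R}(K^\Psi)-2^{-i}\sum_x\mathcal{R}(K_x^\Psi)$ is the mean square
distance between the conditional expectations of $f$ given
$\eta_1,\ldots,\eta_r$ and given $\xi_0,\eta_1,\ldots,\eta_r$. By Lemma
\ref{lem:doeblin} and $l\le r/2$, it is at most $(1-p_i)^{r/2}\le1/i$. Therefore
\begin{equation}
\label{eq:wired}
 \rho(\mathcal{G})\ge\EE\mathcal{R}(K^{\Phi_\theta})-2/i.
\end{equation}
Combining (\ref{eq:free}) with (\ref{eq:wired}) and letting $i\to\infty$ yields
(\ref{eq:goal}).

\subsection{Third part}

Let $C=\{k_1<k_2<\cdots\}$ be an infinite clique, and define
$$
 h(x)=\sum_{j\ge1}3^{-j}x^{k_j}x^{k_{j+1}},\qquad
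 Y_n=h(X_n)+\varepsilon\gamma_n.
$$
For every finite $B\subset C$, the character $\chi_B$ is an eigenfunction of $P$.
So for finite sets $B_t\subset C$, the expectation
$\EE\prod_{t=1}^n\chi_{B_t}(X_t)$ is a multiple of
$\mu(\chi_{B_1\sd\cdots\sd B_n})$, and it vanishes when $\sum_t|B_t|$ is odd. The
law of $(X_t^k)_{t\in\mathbb{Z},k\in C}$ is therefore invariant under a global
change of sign. This change does not affect $Y$.

Put $s_1=0$ and $z_1=1$. For $j\ge2$, let $i=k_j-1\ge j-1$ and define
$$
 s_j=X_{1-T_i}^{k_j},\qquad\bar Y_j=\frac1{T_i}\sum_{-T_i<t\le0}Y_t,\qquad
 z_j=\begin{cases}1&\mbox{if }\bar Y_j\ge0,\\-1&\mbox{otherwise.}\end{cases}
$$
Properties 1 and 3 of Lemma \ref{lem:sign} are now clear. Let $\Omega_j$ be the
event that (\ref{eq:lln}) holds for $\xi=X^{[i]}$ and that no coordinate $k>i$
changes during the times $-T_i<t\le0$. By (\ref{eq:slow}), we have
$\PP[\Omega_j^c]\le2^{1-i}\le2^{2-j}$, so a.s.\ $\Omega_j$ occurs for all large
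$j$.

On $\Omega_j$ we have $s_j=X_0^{k_j}$, and the terms of $h(X_t)$ with index at
least $j$ are constant for $-T_i<t\le0$. A term with index $n<j$ is a constant
sign times $3^{-n}\chi_B(X_t)$, where $B=\{k_n,k_{n+1}\}\cap[i]$ is not empty.
Hence
$$
 \big|\bar Y_j-3^{-j}X_0^{k_j}X_0^{k_{j+1}}\big|\le
 \tfrac12\,3^{-j}+\big(\tfrac12+\varepsilon\big)\,9^{1-j},
$$
which is less than $3^{-j}$ for large $j$. Thus a.s.\
$z_j=X_0^{k_j}X_0^{k_{j+1}}=s_js_{j+1}$ for all large $j$. By Lemma
\ref{lem:sign}, (\ref{eq:exchg}) fails. \qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
The first claim is immediate from Theorems \ref{thm:vh} and \ref{thm:two}. For
the second, let $\nu_n$ be the law of $(X_0,X_n)$. If $\nu_n=\mu\otimes\mu$ for
some $n$, the infinite system is absolutely regular and Theorem \ref{thm:vh}
applies. Otherwise $\nu_n^{\mathbb{N}}\perp(\mu\otimes\mu)^{\mathbb{N}}$ for every
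$n$ by the law of large numbers, so the infinite system is not absolutely
regular. Its even and its odd components are two independent copies of the
system itself, so it fails to have the Kunita property by Theorem \ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:borel}]
The set of trees on $\mathbb{N}$ with no infinite branch is not analytic
\cite[\S 27.A]{Kec95}. Enumerate the finite sequences of natural numbers. Given a
tree, join two distinct sequences by an edge if both belong to the tree and one
extends the other. The resulting graph depends continuously on the tree, and has
an infinite clique exactly when the tree has an infinite branch. Composing with
Theorem \ref{thm:graph}, we obtain a continuous map from trees to
$\mathcal{P}(E^{\mathbb{Z}})$. The preimage of $\mathscr{S}$ is the set of trees
with no infinite branch, so $\mathscr{S}$ is not analytic.
\end{proof}

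\appendix

\section{Two facts on Markov chains}

The results of this appendix are known. We include short proofs of the forms in
which they were used.

\subsection{A zero-one law for absolute regularity}

The following is a special case of a theorem of Berbee \cite{Ber86}.

\begin{lem}
\label{lem:berbee}
If a purely nondeterministic signal is not absolutely regular, then the law
$\nu_n$ of $(X_0,X_n)$ is singular with respect to $\mu\otimes\mu$ for every
$n\ge1$.
\end{lem}

\begin{proof}
Let $S_n$ be a $\mu\otimes\mu$-null set that carries the singular part of
$\nu_n$. Let $\sigma_n=\nu_n(S_n)$, and let $k_n$ be the density of the
absolutely continuous part. With $X'$ an independent copy of $X$, the Markov
property gives for $0\le a\le N-n$
\begin{equation}
\label{eq:ac}
 \PP[(X_0,X_N)\in A,\ (X_a,X_{a+n})\notin S_n]=
 \EE[\mathbf{1}_A(X_0,X_N')\,k_n(X_a,X_{a+n}')],
\end{equation}
as is checked by conditioning when $A$ is a rectangle. The right side vanishes
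for $A=S_N$. Therefore
$$
 \sigma_N\le\PP[(X_a,X_{a+n})\in S_n\mbox{ for all }0\le a\le N-n].
$$
Suppose that $\sigma_n<1$ for some $n$. Then $\sigma_N\to0$ as $N\to\infty$ by
ergodicity.

Now fix any $n$ and take $a=N-n$ in (\ref{eq:ac}). We find that $\nu_N$ dominates
the measure with density $\int P^{N-n}(x,du)\,k_n(u,y)$ with respect to
$\mu\otimes\mu$. By pure nondeterminism, $P^Ng\to\mu(g)$ in $L^1(\mu)$ for every
$g\in L^1(\mu)$. By dominated convergence, the density thus converges in
$L^1(\mu\otimes\mu)$ to $\bar k_n(y)=\int k_n(u,y)\,\mu(du)$. As
$\bar k_n\le1$ a.e.\ and $\mu(\bar k_n)=1-\sigma_n$, we obtain
$$
 \limsup_{N\to\infty}\EE\|P^N(X_0,\,\cdot\,)-\mu\|=
 \limsup_{N\to\infty}\|\nu_N-\mu\otimes\mu\|\le\sigma_n.
$$
Letting $n\to\infty$ shows that the signal is absolutely regular, a
contradiction.
\end{proof}

\subsection{Forgetting in finite models}

The next estimate is standard, see \cite{AZ97,DG01} and \cite[Chapter 4]{CMR05}.

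\begin{lem}
\label{lem:doeblin}
Let $(\xi_t,\eta_t)$ be a stationary hidden Markov model with a finite hidden
state space, a transition matrix $R$ with entries at least $p>0$, and an
arbitrary observation kernel. If $Z$ is a $[0,1]$-valued function of
$\xi_{r-l},\ldots,\xi_r$ with $l<r$, then
$$
 \big|\EE[Z|\xi_0,\eta_1,\ldots,\eta_r]-\EE[Z|\eta_1,\ldots,\eta_r]\big|
 \le(1-p)^{r-l}\quad\mbox{a.s.}
$$
\end{lem}

\begin{proof}
As the state space is finite, the observation kernel has a density. Let $g_t(x)$
be the likelihood of $\eta_t,\ldots,\eta_r$ given $\xi_t=x$, and note that
$\sum_xg_t(x)>0$ a.s. Given $\eta_1,\ldots,\eta_r$, the process
$(\xi_t)_{0\le t\le r}$ is a Markov chain whose transition probabilities at step
$t$ are
$$
 \frac{R(x,x')\,g_t(x')}{\sum_{x''}R(x,x'')\,g_t(x'')}\ge
 p\,\frac{g_t(x')}{\sum_{x''}g_t(x'')}.
$$
The lower bound does not depend on $x$. Two copies of this chain with different
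initial states can therefore be coupled so that they agree from time $r-l$ on
with probability at least $1-(1-p)^{r-l}$.
\end{proof}

\end{document}
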